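\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sR}{{}^{*}\!R}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mob}{\textup{M\"ob}}

\title{An elementary point count for character varieties with regular monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamgarpour, Nam, and Pusk\'as showed that character varieties with regular
semisimple and regular unipotent monodromies become polynomial count after a
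finite base change. We give a short proof of their theorem, including the
explicit counting polynomial, which needs neither Deligne--Lusztig theory nor
the dual group. The proof works in every characteristic and extends to groups
with disconnected centre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the main results}

\subsection{Overview}
Hausel, Letellier, and Rodriguez-Villegas \cite{HRV,HLRV} obtained much
information about $\GL_n$-character varieties by counting their points over
finite fields. Kamgarpour, Nam, and Pusk\'as \cite{KNP} carried this method over
to split reductive groups with connected centre, for punctured surfaces with
both regular semisimple and regular unipotent monodromies. Their main theorem
says that the number of points is eventually a polynomial in the size of the
field. Generic regular semisimple monodromies are treated by related methods in
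\cite{GKNW}.

The proof in \cite{KNP} has two parts. The first reduces the count to a sum over
the characters of a torus. It quotes the Deligne--Lusztig character formula
\cite{DL}, the theorem of Green, Lehrer, and Lusztig \cite{GLL}, the degree
formula for semisimple characters \cite{Kil}, and theorems of Springer and
Steinberg on centralisers. The second part evaluates the sum by studying fixed
points of Weyl groups on the dual torus, smoothness of centres, and commutator
subgroups of endoscopy groups.

The proof below uses none of these results. What is needed about characters
comes from one inner product (Proposition~\ref{p:chi}) and one calculation in
$\SL_2$ (Lemma~\ref{l:rankone}). The second part becomes a lemma on finitely
generated abelian groups (Lemma~\ref{l:sum}).

\subsection{Definition of character varieties}
Let $G$ be a connected split reductive group over $k=\mathbb{F}_q$, with centre
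$Z$ and split maximal torus $T$. The characteristic $p$ is arbitrary. Choose
integers $g\geq 0$ and $1\leq m<n$, and elements $S_1,\dots,S_m\in T(k)$ which
are \emph{strongly regular}; i.e., have centraliser $T$. Let $C_i\subset G$ be
the conjugacy class of $S_i$ for $i\leq m$, and the regular unipotent class for
$i>m$. Put
\[
\bR:=\Big\{(A_1,B_1,\dots,A_g,B_g,Y_1,\dots,Y_n)\in G^{2g}\times\prod_{i=1}^n C_i
\ \Big|\ \prod_{j=1}^g[A_j,B_j]\prod_{i=1}^n Y_i=1\Big\}.
\]
The \emph{character variety with regular monodromy} is the quotient
$\bX:=\bR/(G/Z)$ by conjugation.

\subsubsection{The quotient}
All geometric stabilisers in $G/Z$ are trivial (Lemma~\ref{l:free}), and $\bX$
is the space of orbits. Thus, for a finite extension $K/k$, the set $\bX(K)$
consists of the $G(\overline k)$-orbits in $\bR(\overline k)$ which are stable
under the Frobenius of $K$. This is the set counted in \cite{KNP}, where $\bX$
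is introduced as a GIT quotient and then identified with the quotient stack. If
$\bR$ is affine, then the orbits, having equal dimensions, are closed, and the
GIT quotient is indeed the space of orbits. As Shu points out \cite[\S1.1]{Shu},
unipotent classes are not affine, so in general the quotient should be read as
an algebraic space.

\subsection{Polynomial property}
A space $Y$ over a finite field is \emph{polynomial count} if there is
$F\in\bZ[t]$ with $|Y(K)|=F(|K|)$ for all finite extensions $K$ of that field.

\begin{thm}[\cite{KNP}, for very good $p$]\label{t:main}
Suppose $Z$ is connected. There are a polynomial $F\in\bZ[t]$, given by
\eqref{eq:F}, and a positive integer $d$ prime to $p$, depending only on $p$
and the root datum, such that
\[
|\bX(K)|=F(|K|)
\]
for every finite extension $K/k$ with $|K|\equiv 1 \bmod d(q-1)$. In particular,
$\bX$ is polynomial count after a finite base change.
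\end{thm}

The proof occupies \S\ref{s:finite} and \S\ref{s:sums}. A short supplement in
\S\ref{s:disconnected} gives the following extension, which was anticipated in
\cite[\S1.4]{KNP} and which appears to be new.

\begin{thm}\label{t:general}
Theorem~\ref{t:main} holds without the hypothesis on $Z$, with $F$ modified as
in \S\ref{ss:modified}.
\end{thm}

\subsubsection{Remarks}
\begin{enumerate}
\item The overall plan, namely the Frobenius formula followed by M\"obius
inversion, is that of \cite{KNP}, where the second step is modelled on work of
Deriziotis \cite{Der}.
\item For connected centre and good $p$, the statements of
Propositions~\ref{p:chi} and~\ref{p:degree} are classical \cite{GLL,Kil}, and the
ideas in our proofs have classical sources too. Passing from regular unipotent
elements to linear characters of a maximal unipotent subgroup goes back to
\cite{GLL}. The alternating sum in Proposition~\ref{p:chi} is a piece of the
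Alvis--Curtis dual of a Gelfand--Graev character, cf.\ \cite[Ch.~8]{Car}, and
Lemma~\ref{l:three}(iii) is the finite field form of Rodier's heredity theorem
\cite{Rod}. Computing a degree from a spherical function is the usual Hecke
algebra method, cf.\ \cite{Kil}. Our point is that, on the principal series,
these ideas fit into a short direct argument.
\item We do not assume that $S_1\cdots S_m\in[G(k),G(k)]$, as is done in
\cite{KNP}. We neither use nor reprove the smoothness of $\bX$.
\end{enumerate}

\subsection{Notation}
Let $B=TU$ be a Borel subgroup, $\Phi\supseteq\Phi^+\supseteq\Delta$ the roots,
positive roots, and simple roots, $U_\beta$ the root subgroups, and $X^\vee$ the
cocharacter lattice. Let $W$ be the Weyl group, with length function $\ell$ and
representatives $\dot w\in G(k)$. Put
\[
r:=|\Delta|,\qquad z:=\dim Z,\qquad \kappa:=2g+n-2 .
\]
For $\alpha\in\Delta$, the coordinate $u\mapsto u_\alpha$ along $U_\alpha$ is a
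homomorphism $U\to\mathbb{G}_a$. We use freely the Bruhat decomposition, Lang's
theorem, and the following description of regular unipotent elements
\cite[\S3]{Ste}: a unipotent element is regular if and only if it lies in exactly
one Borel subgroup, and $u\in U$ is regular if and only if $u_\alpha\neq0$ for all
$\alpha\in\Delta$. The set of such $u$ is denoted by $U_\reg$.

\section{Character varieties over finite fields}\label{s:finite}
In this section we express $|\bX(k)|$ as a sum over the complex characters of
$T(k)$. Unless stated otherwise, the letters $G,B,T,U,\dots$ stand here for sets
of $k$-points. The centre is arbitrary until Proposition~\ref{p:count}.

\subsection{Recollections on Harish-Chandra induction}
For $J\subseteq\Delta$, let $Q_J=L_JN_J$ be the Levi decomposition of the standard
parabolic subgroup, $W_J$ the Weyl group of $L_J$, and $U_J:=U\cap L_J$. For
$I\subseteq J$, let $R_I^J$ be the operation which inflates a class function from
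$L_I$ to $Q_I\cap L_J$ and induces it to $L_J$. Its adjoint $\sR_I^J$ takes
invariants under $N_I\cap L_J$. For a character $\theta$ of $T$, put
$\cB_J(\theta):=R_\emptyset^J\theta$ and $\cB(\theta):=\cB_\Delta(\theta)$.

We need two textbook consequences of the Bruhat decomposition
\cite[Ch.~4--6]{DM}.
\begin{enumerate}
\item[(H1)] Harish-Chandra induction is transitive, and does not depend on the
choice of a parabolic subgroup with the given Levi factor. In particular,
$\cB(w\theta)=\cB(\theta)$ for $w\in W$.
\item[(H2)] $\sR_I^J\,\cB_J(\theta)=\sum_{w\in W_I\backslash W_J}\cB_I(w\theta)$.
\end{enumerate}

\subsection{The character $\chi_\theta$}
Fix a non-trivial additive character $\psi$ of $k$. Put
$\psi_\alpha(u):=\psi(u_\alpha)$ and $\psi_J:=\prod_{\alpha\in J}\psi_\alpha$;
these are linear characters of $U$. For a class function $f$ on $L_J$, define
\[
\mu_J(f):=\langle f,\psi_J\rangle_{U_J},\qquad
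\nu_J(f):=\Big\langle f,\prod_{\alpha\in J}(1-\psi_\alpha)\Big\rangle_{U_J}.
\]
We omit the subscript when $J=\Delta$. On characters, $\mu_J$ takes non-negative
integer values. The function $\prod_{\alpha\in\Delta}(1-\psi_\alpha)$ vanishes
outside $U_\reg$, so $\nu$ only sees regular unipotent elements.

\begin{lem}\label{l:three}
For $J\subseteq\Delta$, we have
\begin{enumerate}
\item[(i)] $\nu_J=\sum_{I\subseteq J}(-1)^{|I|}\,\mu_I\circ\sR_I^J$;
\item[(ii)] $\nu_J\circ R_I^J=\nu_I$ for $I\subseteq J$;
\item[(iii)] $\mu_J\circ R_I^J=\mu_I$ for $I\subseteq J$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $G$ by $L_J$, we may assume $J=\Delta$. Note that $U=U_I\ltimes N_I$.

(i) We have $\prod_\alpha(1-\psi_\alpha)=\sum_I(-1)^{|I|}\psi_I$, and $\psi_I$ is
trivial on $N_I$.

(ii) An element of $U_\reg$ lies in no Borel subgroup but $B$, so it fixes only the
base point of $G/Q_I$. Hence $R_I^\Delta f$ agrees on $U_\reg$ with the inflation
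$\tilde f$ of $f$, and
$\nu(R_I^\Delta f)=\sum_{I'}(-1)^{|I'|}\langle\tilde f,\psi_{I'}\rangle_U$.
If $I'\not\subseteq I$, then $\psi_{I'}$ is non-trivial on $N_I$ and the term
vanishes. The other terms add up to $\nu_I(f)$.

(iii) By (H1), we may inflate $f$ to a function $\tilde f$ on the opposite
parabolic $Q^-=L_IN_I^-$ and induce from there. The double cosets
$U\backslash G/Q^-$ are represented by the $w\in W$ with $w(I)\subseteq\Phi^+$.
By Mackey's formula for finite groups,
\[
\mu(R_I^\Delta f)=\sum_w\big\langle {}^{\dot w}\tilde f,\psi_\Delta
\big\rangle_{U\cap\dot wQ^-\dot w^{-1}} .
\]
The term $w=1$ is $\mu_I(f)$. If $w\ne1$, choose $\alpha\in\Delta$ with
$w^{-1}\alpha<0$. As $w$ keeps the negative roots of $L_I$ negative,
$w^{-1}\alpha$ is a root of $N_I^-$. So ${}^{\dot w}\tilde f$ is invariant under
translation by $U_\alpha$, on which $\psi_\Delta$ is non-trivial, and the term
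vanishes.
\end{proof}

\begin{prop}\label{p:chi}
For each character $\theta$ of $T$, exactly one irreducible constituent
$\chi_\theta$ of $\cB(\theta)$ has $\nu(\chi_\theta)\neq0$. It satisfies
\[
\nu(\chi_\theta)=1\qquad\text{and}\qquad
\sR_\emptyset^\Delta\chi_\theta=\sum_{\eta\in W\theta}\eta .
\]
In particular, $\chi_\theta=\chi_{\theta'}$ if and only if $\theta'\in W\theta$.
\end{prop}

\begin{proof}
Let $M_J$ be the $\bZ$-span of the irreducible constituents of the $\cB_J(\eta)$
with $\eta\in W\theta$. By (H1) and (H2), $R_I^J$ maps $M_I$ to $M_J$ and
$\sR_I^J$ maps $M_J$ to $M_I$. Let $\gamma_J\in M_J$ be the element with
$\langle f,\gamma_J\rangle=\mu_J(f)$ for all $f\in M_J$, and put
\[
\xi:=\sum_{J\subseteq\Delta}(-1)^{|J|}R_J^\Delta\gamma_J\in M_\Delta .
\]
Part (i) of the lemma shows that $\langle f,\xi\rangle=\nu(f)$ for
$f\in M_\Delta$, and part (iii) shows that $\sR_I^J\gamma_J=\gamma_I$. Applying
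(ii) and then (i), we find
\[
\langle\xi,\xi\rangle=\nu(\xi)=\sum_J(-1)^{|J|}\nu_J(\gamma_J)
=\sum_{I}\mu_I(\gamma_I)\sum_{J\supseteq I}(-1)^{|I|+|J|}=\mu(\gamma_\Delta).
\]
The right-hand side is the sum of $\mu(\chi)^2$ over the distinct irreducible
constituents $\chi$ of $\cB(\theta)$. It equals $1$, because the $\mu(\chi)$ are
non-negative integers and $\mu(\cB(\theta))=1$ by (iii). Thus $\pm\xi$ is
irreducible.

By (ii), $\langle\cB(\eta),\xi\rangle=\nu(\cB(\eta))=1$ for all $\eta\in W\theta$.
Hence $\chi_\theta:=\xi$ is itself irreducible, and each $\eta\in W\theta$ occurs
once in $\sR_\emptyset^\Delta\xi$. No other character occurs, since
$\sR_\emptyset^\Delta\xi\in M_\emptyset$. The assertions about $\nu$ follow from
$\nu(f)=\langle f,\xi\rangle$.
\end{proof}

\subsection{The degree of $\chi_\theta$}\label{ss:degree}
Let $V$ be a unitary representation with character $\chi_\theta$, and
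$\pi:=|U|^{-1}\sum_{u\in U}u$ the orthogonal projection onto $V^U$. By
Proposition~\ref{p:chi}, $V^U$ is the orthogonal sum of $T$-eigenlines $V_\eta$,
one for each $\eta\in W\theta$. The operator $\pi\dot w$ maps $V_\eta$ to
$V_{w\eta}$, and for $v\in V_\eta$ the norm $\|\pi\dot wv\|$ does not depend on the
representative $\dot w$.

\begin{lem}\label{l:rankone}
Let $s$ be the reflection in $\alpha\in\Delta$ and $v\in V_\eta$ a unit vector.
Then $\|\pi\dot sv\|^2$ equals $1$ if $\eta\circ\alpha^\vee=1$, and $q^{-1}$
otherwise.
\end{lem}

\begin{proof}
Let $\varphi:\SL_2(k)\to L_{\{\alpha\}}$ be the homomorphism attached to $\alpha$,
and take $\dot s=\varphi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
The image $H$ of $\varphi$ is normal in $L_{\{\alpha\}}=TH$, and
$T\cap H=\alpha^\vee(k^\times)$.

If $\eta\circ\alpha^\vee=1$, then $\eta$ extends to a linear character $\tilde\eta$
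of $L_{\{\alpha\}}$ trivial on $H$. Now $R_{\{\alpha\}}^\Delta\tilde\eta$ is a
summand of $\cB(\eta)$, and $\nu$ takes the value $1$ on it by
Lemma~\ref{l:three}(ii). It therefore contains $\chi_\theta$. So $Q_{\{\alpha\}}$
acts through $\tilde\eta$ on some line in $V$. This line must be $V_\eta$, whence
$\dot sv=v$.

Suppose $\eta\circ\alpha^\vee\ne1$. We have $U=U_\alpha N_{\{\alpha\}}$, and
$\dot s$ normalises $N_{\{\alpha\}}$. Also,
$\varphi\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)
\in U\dot s\,\alpha^\vee(a)U$ for $a\neq0$. Therefore
\[
q\,\|\pi\dot sv\|^2=q\,(\dot s^{-1}\pi\dot sv,v)
=\sum_{a\in k}\big(\varphi\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)v,v\big)
=1+(\dot sv,v)\sum_{a\neq0}\eta(\alpha^\vee(a))=1.\qedhere
\]
\end{proof}

Let $W_\theta$ be the stabiliser of $\theta$ in $W$, and put
\[
\ell_\theta(w):=\#\{\beta\in\Phi^+\mid w\beta<0,\ \theta\circ\beta^\vee=1\},
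\qquad P_\theta(t):=\sum_{w\in W_\theta}t^{\ell_\theta(w)} .
\]

\begin{prop}\label{p:degree}
We have $|G|/\chi_\theta(1)=|B|\,P_\theta(q)$.
\end{prop}

\begin{proof}
Let $v\in V_\theta$ be a unit vector. Let $s$ be the reflection in
$\alpha\in\Delta$ and suppose $w^{-1}\alpha>0$. Then
$\dot sU\dot w\subseteq U\dot s\dot wU$, so $\pi\dot s\dot wv=\pi\dot s(\pi\dot wv)$.
Moreover, the inversions of $sw$ are those of $w$ together with
$\beta=w^{-1}\alpha$, and $(w\theta)\circ\alpha^\vee=\theta\circ\beta^\vee$. The
lemma and induction on $\ell(w)$ now give
$\|\pi\dot wv\|^2=q^{\ell_\theta(w)-\ell(w)}$ for all $w\in W$.

Consider the matrix coefficient $\phi(x):=(xv,v)$. Its absolute value is constant
on each $B\dot wB$. Since $\phi(\dot w)=(\pi\dot wv,v)$ and $\pi\dot wv$ lies on
the line $V_{w\theta}$, we have
\begin{equation}\label{eq:phi}
|\phi(\dot w)|^2=
\begin{cases}q^{\ell_\theta(w)-\ell(w)}&\text{if }w\in W_\theta,\\
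0&\text{otherwise.}\end{cases}
\end{equation}
By Schur orthogonality, $|G|/\chi_\theta(1)=\sum_{x\in G}|\phi(x)|^2$. As
$|B\dot wB|=|B|q^{\ell(w)}$, the result follows.
\end{proof}

\subsection{Point count}
We first pass from $\bX$ to $\bR$.

\begin{lem}\label{l:free}
The group $(G/Z)(\overline k)$ acts freely on $\bR(\overline k)$, and
$|\bX(k)|=(q-1)^z|\bR(k)|/|G(k)|$.
\end{lem}

\begin{proof}
Work over $\overline k$, and let $h\in G$ fix a point of $\bR$. It centralises a
conjugate of $S_1$, so it is semisimple. It also centralises a regular unipotent
element $u$, so it normalises, and hence lies in, the Borel subgroup containing
$u$. After conjugating, $h\in T$ and $u\in U_\reg$. Then
$\alpha(h)u_\alpha=u_\alpha\neq0$ for all $\alpha\in\Delta$, so $h$ is central. By
Lang's theorem, each Frobenius-stable orbit thus has $|(G/Z)(k)|$ rational points.
This number is $|G(k)|/(q-1)^z$ by the Bruhat decomposition.
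\end{proof}

\subsubsection{}
The Frobenius formula (see \cite[\S3]{HLRV}) holds for any finite group and any
conjugation-stable subsets. It gives
\begin{equation}\label{eq:Frob}
\frac{|\bR(k)|}{|G|}=\sum_{\chi}\Big(\frac{|G|}{\chi(1)}\Big)^{\kappa}
\prod_{i=1}^n\Big(\frac1{|G|}\sum_{x\in C_i(k)}\chi(x)\Big),
\end{equation}
where $\chi$ runs over the irreducible characters of $G$. We evaluate the factors
of the product.

\subsubsection{Semisimple factors}
Let $i\leq m$. By Lang's theorem, $C_i(k)$ is a single class, so the $i$th factor
is $\chi(S_i)/|T|$. The map $u\mapsto uS_iu^{-1}$ from $U$ to $S_iU$ is injective,
hence bijective. Averaging $\chi$ over $S_iU$ gives
\begin{equation}\label{eq:ss}
\chi(S_i)=(\sR_\emptyset^\Delta\chi)(S_i).
\end{equation}
Since $m\geq1$, only constituents of the $\cB(\theta)$ contribute to
\eqref{eq:Frob}.

\subsubsection{Unipotent factors}
Let $i>m$. Then $C_i(k)$ is the disjoint union of the $|G/B|$ conjugates of
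$U_\reg$. So the $i$th factor is $(q-1)^{-z}q^{-r}\,\overline\nu(\chi)$, where
$\overline\nu(\chi)$ is the mean of $\chi$ on $U_\reg$.

The group $T_\ad:=(T/Z)(k)$ acts on $G$ by conjugation; we write $\Ad_h$ for the
action of $h$. The simple roots identify $T_\ad$ with $(k^\times)^\Delta$. The mean
of $1-\psi(ax)$ over $a\in k^\times$ is $q/(q-1)$ if $x\neq0$, and $0$ if $x=0$.
Hence the mean of the $T_\ad$-conjugates of $\prod_\alpha(1-\psi_\alpha)$ is
$|U|/|U_\reg|$ times the indicator function of $U_\reg$. In other words,
\begin{equation}\label{eq:mean}
\overline\nu(\chi)=\frac1{|T_\ad|}\sum_{h\in T_\ad}\nu(\chi\circ\Ad_h).
\end{equation}

\subsubsection{}
We collect the powers of $q$ and $q-1$ in the rational function
\[
\fD(t):=t^{\kappa|\Phi^+|-(n-m)r}\,(t-1)^{(2g-1)z+(\kappa-m)r},
\]
for which $\fD(q)=(q-1)^z\,|B|^\kappa\,|T|^{-m}\big((q-1)^zq^r\big)^{m-n}$.

\begin{prop}\label{p:count}
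If $Z$ is connected, then
\[
|\bX(k)|=\fD(q)\sum_{\theta}P_\theta(q)^\kappa
\sum_{w_2,\dots,w_m\in W/W_\theta}\theta\big(S_1\cdot w_2^{-1}(S_2)\cdots w_m^{-1}(S_m)\big),
\]
where $\theta$ runs over all characters of $T(k)$.
\end{prop}

\begin{proof}
By Lang's theorem, $T(k)\to T_\ad$ is onto. So each $\Ad_h$ is inner, and
$\overline\nu=\nu$ by \eqref{eq:mean}. Since $n>m$, Proposition~\ref{p:chi} leaves
in \eqref{eq:Frob} one character $\chi_\theta$ for each orbit $W\theta$.
Lemma~\ref{l:free}, Proposition~\ref{p:degree}, and \eqref{eq:ss} then give
\[
|\bX(k)|=\fD(q)\sum_{W\theta}P_\theta(q)^\kappa\prod_{i=1}^m\ \sum_{\eta\in W\theta}\eta(S_i).
\]
Now take as $\theta$ the character $\eta$ appearing in the first factor, and
expand the other factors.
\end{proof}

\section{Evaluation of character sums}\label{s:sums}
Here we finish the proof of Theorem~\ref{t:main}. Proposition~\ref{p:count}
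applies over any finite extension $K$ of $k$, and we must see how it depends on
$K$.

\subsection{Types}
Say that a character $\theta$ of $T(K)=X^\vee\otimes K^\times$ \emph{kills} a
subgroup $\Lambda\subseteq X^\vee$ if $\theta\circ\lambda=1$ for all
$\lambda\in\Lambda$. Thus $w\in W_\theta$ if and only if $\theta$ kills
$(1-w)X^\vee$. Let $\cL$ be the finite set of all sums of subgroups of the form
\[
\bZ\beta^\vee\quad(\beta\in\Phi),\qquad (1-w)X^\vee\quad(w\in W),
\]
ordered by inclusion. The \emph{type} of $\theta$ is the largest member of $\cL$
that it kills. If $\theta$ has type $\Lambda$, then $W_\theta$, $\ell_\theta$, and
$P_\theta$ are equal to
\begin{gather*}
W_\Lambda:=\{w\in W\mid(1-w)X^\vee\subseteq\Lambda\},\qquad
\ell_\Lambda(w):=\#\{\beta\in\Phi^+\mid w\beta<0,\ \beta^\vee\in\Lambda\},\\
P_\Lambda(t):=\sum_{w\in W_\Lambda}t^{\ell_\Lambda(w)},
\end{gather*}
respectively. None of these involves $K$.

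\subsection{An auxiliary sum}
For $\Lambda\in\cL$, write $X^\vee/\Lambda\simeq\bZ^{a_\Lambda}\oplus D_\Lambda$
with $D_\Lambda$ finite. Let $d_\Lambda$ be the prime-to-$p$ part of $|D_\Lambda|$,
and $d$ the least common multiple of the $d_\Lambda$. Let $T_\Lambda\subseteq T$ be
the kernel of the map $T\to\mathbb{G}_m^{a_\Lambda}$ induced by
$X^\vee\to\bZ^{a_\Lambda}$. It is the subtorus generated by the images of the
cocharacters in $\Lambda$.

\begin{lem}\label{l:sum}
Suppose $|K|\equiv1\bmod d(q-1)$, and let $S\in T(k)$. The sum of $\theta(S)$ over
the characters $\theta$ of $T(K)$ killing $\Lambda$ equals
$d_\Lambda(|K|-1)^{a_\Lambda}$ if $S\in T_\Lambda$, and $0$ otherwise.
\end{lem}

\begin{proof}
These $\theta$ are the characters of the finite abelian group
\[
(X^\vee/\Lambda)\otimes K^\times\simeq(K^\times)^{a_\Lambda}\times(D_\Lambda\otimes K^\times).
\]
So the sum is the order of this group if $S$ has trivial image in it, and $0$
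otherwise. As $K^\times$ is cyclic of order prime to $p$ and divisible by $d$, the
second factor has order $d_\Lambda$. As $d$ divides $(|K|-1)/(q-1)$, every element
of $k^\times$ is a $d$th power in $K^\times$, so $S$ has trivial image in the
second factor. Its image in the first is trivial exactly when $S\in T_\Lambda$.
\end{proof}

\subsection{Conclusion of the point count}\label{ss:conclusion}
Let $\Mob$ be the M\"obius function of $\cL$. A character kills $\Lambda\in\cL$
if and only if its type contains $\Lambda$, so
\[
\sum_{\theta\text{ of type }\Lambda}\theta(S)
=\sum_{\Lambda'\supseteq\Lambda}\Mob(\Lambda,\Lambda')\sum_{\theta\text{ kills }\Lambda'}\theta(S).
\]
Fix representatives for $W/W_\Lambda$, and let $b_{\Lambda,\Lambda'}$ be the number
of tuples $(w_2,\dots,w_m)$ of representatives with
$S_1\cdot w_2^{-1}(S_2)\cdots w_m^{-1}(S_m)\in T_{\Lambda'}$. Sorting the $\theta$
in Proposition~\ref{p:count} by type and applying Lemma~\ref{l:sum}, we get
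$|\bX(K)|=F(|K|)$ whenever $|K|\equiv1\bmod d(q-1)$, where
\begin{equation}\label{eq:F}
\boxed{\,F(t):=\fD(t)\sum_{\Lambda\subseteq\Lambda'\text{ in }\cL}
\Mob(\Lambda,\Lambda')\,b_{\Lambda,\Lambda'}\,d_{\Lambda'}\,
P_\Lambda(t)^\kappa\,(t-1)^{a_{\Lambda'}}.}
\end{equation}
Since $d(q-1)$ is prime to $p$, the fields in question are all the finite
extensions of a single finite extension of $k$.

It remains to see that $F\in\bZ[t]$. By construction, $F$ is a quotient of two
integer polynomials with monic denominator. Division with remainder gives
$F=F_0+F_1$, with $F_0\in\bZ[t]$ and $F_1$ a rational function tending to $0$ at
infinity. The values $F_1(|K|)$ are integers, so they vanish for large $K$. Hence
$F_1=0$, and Theorem~\ref{t:main} is proved. \qed

\section{Groups with disconnected centre}\label{s:disconnected}
This section proves Theorem~\ref{t:general}. Connectedness of $Z$ was used only
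to obtain $\overline\nu=\nu$.

\subsection{The orbit of $\chi_\theta$}
The group $T_\ad$ normalises $U$ and centralises $T$, so it permutes the
constituents of $\cB(\theta)$ without changing their degrees or their values on
$T$. Let $c_\theta$ be the size of the orbit of $\chi_\theta$. By
Proposition~\ref{p:chi} and \eqref{eq:mean}, $\overline\nu$ equals $1/c_\theta$ on
this orbit and $0$ on the other constituents. So Proposition~\ref{p:count} holds
for every $G$, once $P_\theta^\kappa$ is replaced by
$c_\theta^{1+m-n}P_\theta^\kappa$.

To compute $c_\theta$, let $X^\vee_\ad$ be the cocharacter lattice of $T/Z$. The
map $h\mapsto h\,w(h)^{-1}$ defines a homomorphism of tori $T/Z\to T$. We denote
it, and the induced map $X_\ad^\vee\to X^\vee$, by $1-w$.

\begin{lem}
The number $c_\theta$ is the index in $W_\theta$ of the subgroup of those $w$ for
which $\theta$ kills $(1-w)X^\vee_\ad$.
\end{lem}

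\begin{proof}
The function $\phi$ of \S\ref{ss:degree} is determined by $\chi_\theta$ and
$\theta$, and in turn determines $\chi_\theta$. The function attached in the same
way to $\chi_\theta\circ\Ad_h$ is $\phi\circ\Ad_h$. Both transform by $\theta$ under
$B$ on either side, and $\phi(\Ad_h\dot w)=\theta((1-w)h)\,\phi(\dot w)$. By
\eqref{eq:phi}, the stabiliser of $\chi_\theta$ is therefore the left kernel of
\[
T_\ad\times W_\theta\to\mathbb{C}^\times,\qquad(h,w)\mapsto\theta((1-w)h).
\]
This pairing is multiplicative in both variables, since $1-ww'=(1-w)+w(1-w')$.
Its left and right kernels thus have the same index.
\end{proof}

\subsection{The counting polynomial}\label{ss:modified}
Add the subgroups $(1-w)X^\vee_\ad$ to the generators of $\cL$. For
$\Lambda\in\cL$, let $c_\Lambda$ be the index in $W_\Lambda$ of
$W_\Lambda^\circ:=\{w\mid(1-w)X_\ad^\vee\subseteq\Lambda\}$. Then
$c_\theta=c_\Lambda$ for $\theta$ of type $\Lambda$. So \S\ref{s:sums} applies, with
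$c_\Lambda^{1+m-n}P_\Lambda^\kappa$ in place of $P_\Lambda^\kappa$ in \eqref{eq:F},
provided that this polynomial has integer coefficients. As $\kappa\geq n-m-1$, it
is enough to show that $c_\Lambda$ divides $P_\Lambda$.

The group $W_\Lambda$ preserves $\Lambda$, hence also
$\Psi:=\{\beta\in\Phi\mid\beta^\vee\in\Lambda\}$, and $W^\circ_\Lambda$ contains the
reflections in the roots of $\Psi$. So $\Psi$ is a root subsystem and
$W_\Lambda=A\ltimes W(\Psi)$, where $A$ is the stabiliser of $\Psi\cap\Phi^+$ in
$W_\Lambda$. It follows that $c_\Lambda$ divides $|A|$. Finally,
$\ell_\Lambda(aw)=\ell_\Lambda(w)$ for $a\in A$ and $w\in W_\Lambda$, so $|A|$
divides every coefficient of $P_\Lambda$. This proves Theorem~\ref{t:general}. \qed

\section{Topological invariants and an example}

\subsection{Two properties of $F$}
The determination of the number of components and of the Euler characteristic of
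$\bX$ in \cite[\S6]{KNP} rests on smoothness and on two properties of the counting
polynomial. Both can be read off from our formula.

\begin{cor}
Suppose $G$ is not a torus and $S_1\cdots S_m\in[G,G]$.
\begin{enumerate}
\item[(i)] If $g>0$ or $n>3$, then the leading coefficient of $F$ is the
prime-to-$p$ part of $|\pi_1([G,G])|$.
\item[(ii)] If $g>0$ or $n>m+2$, then $F(1)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The largest member of $\cL$ is the coroot lattice $\Lambda_0$. It has
$a_{\Lambda_0}=z$, $c_{\Lambda_0}=1$, and $D_{\Lambda_0}=\pi_1([G,G])$.

(i) Here $\kappa\geq2$. The summand $\Lambda=\Lambda'=\Lambda_0$ has degree
$\kappa|\Phi^+|+z$ and leading coefficient $d_{\Lambda_0}$. Any other $\Lambda$
omits some number $j\geq1$ of positive coroots. Then $\deg P_\Lambda\leq|\Phi^+|-j$
and $a_{\Lambda'}\leq z+j$, so the summand has smaller degree.

(ii) Since $a_{\Lambda'}\geq z$, the order of $F$ at $t=1$ is at least
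$2gz+(2g+n-m-2)r>0$.
\end{proof}

\subsection{The case $G=\SL_2$}
Let $p$ be odd and $S_i=\mathrm{diag}(x_i,x_i^{-1})$ with $x_i\neq\pm1$. The members
of $\cL$ are $0$, $2\bZ\alpha^\vee$, and $\bZ\alpha^\vee$. The corresponding
$P_\Lambda$ are $1$, $2$, $1+t$, and the $c_\Lambda$ are $1$, $2$, $1$. If $b$ is the
number of choices of signs with $x_1x_2^{\pm1}\cdots x_m^{\pm1}=1$, then
\[
F(t)=t^{2g+m-2}(t-1)^{2g+n-m-2}\Big((t+1)^{2g+n-2}+2^{2g+m-1}-2^m+b\,(t-1)\Big).
\]
In genus zero, $\SL_2$ and $\GL_2$ give the same $\bX$ for these classes. For
$(m,n)=(2,3)$ we get $1+b$ points. When $b=0$, we get $t^2+2t-1$ for $(m,n)=(2,4)$
and $t(t+3)$ for $(m,n)=(3,4)$. These values agree with \cite[\S7]{KNP}.

\begin{thebibliography}{GKNW}

\bibitem[Car]{Car} R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes
and complex characters}, Wiley, 1985.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive
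groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[Der]{Der} D.~I. Deriziotis, \emph{On the number of conjugacy classes in
finite groups of Lie type}, Comm. Algebra \textbf{13} (1985), 1019--1045.

\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of
Lie type}, London Math. Soc. Student Texts 21, Cambridge University Press, 1991.

\bibitem[GKNW]{GKNW} S.~Giannini, M.~Kamgarpour, G.~Nam, and B.~Whitbread,
\emph{Counting points on generic character varieties}, Math. Res. Lett.
\textbf{33} (2026); arXiv:2409.04735.

\bibitem[GLL]{GLL} J.~A. Green, G.~I. Lehrer, and G.~Lusztig, \emph{On the degrees
of certain group characters}, Quart. J. Math. Oxford \textbf{27} (1976), 1--4.

\bibitem[HLRV]{HLRV} T.~Hausel, E.~Letellier, and F.~Rodriguez-Villegas,
\emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math.
J. \textbf{160} (2011), 323--400.

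\bibitem[HRV]{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge
polynomials of character varieties}, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem[KNP]{KNP} M.~Kamgarpour, G.~Nam, and A.~Pusk\'as, \emph{Arithmetic geometry
of character varieties with regular monodromy}, Represent. Theory \textbf{29}
(2025); arXiv:2209.02171.

\bibitem[Kil]{Kil} R.~W. Kilmoyer, \emph{Principal series representations of finite
Chevalley groups}, J. Algebra \textbf{51} (1978), 300--319.

\bibitem[Rod]{Rod} F.~Rodier, \emph{Whittaker models for admissible representations
of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. \textbf{26} (1973),
425--430.

\bibitem[Shu]{Shu} C.~Shu, \emph{The irreducibility of tame character varieties},
arXiv:2611.33976.

\bibitem[Ste]{Ste} R.~Steinberg, \emph{Regular elements of semisimple algebraic
groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

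\end{thebibliography}

\end{document}
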